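# Topological geometric phases and a universal bound on critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topological geometric phase signals a degeneracy inside the loop that generates it. We show that it also limits the energy gap on the loop itself. For arbitrary finite-range spin interactions in $d$ dimensions, a loop with gap $\Delta$ can carry such a phase only if its length is at least $\Delta^{(d+3)/2+o(1)}$, independently of the size of the system. Hence every critical point revealed in this way satisfies $z\nu\ge 2/(d+3)$. For $z=1$ this is the unitarity bound of conformal field theory, obtained here without assuming conformal, scale or translation invariance. An explicit construction shows that the power $(d+3)/2$ is optimal in every dimension.

**Keywords:** Berry phases, critical exponents, quasi-adiabatic continuation

## 1. Introduction

Geometric phases (Berry 1984) make it possible to detect a degeneracy without visiting it. A real eigenstate changes sign when it is carried around a conical intersection (Herzberg & Longuet-Higgins 1963). For complex Hamiltonians the same role is played by the winding of the phase over a closed surface (Stone 1976).

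Carollo & Pachos (2005) brought this idea to quantum phase transitions, and it was developed by Zhu (2006) and Hamma (2006). Pachos & Carollo (2006) showed that a relative geometric phase of the XY chain has a topological part $\pi$ when the loop surrounds the XX critical line. They associated it with a conical intersection, and so with the relation $z\nu=1$ for the exponent of the gap. They left open how such phases are related to critical exponents in general systems.

Later work has followed three lines. Assuming scaling, the singularity of the Berry curvature can be expressed through the exponents (Campos Venuti & Zanardi 2007; see Carollo *et al.* 2020 for a review). Topologically non-trivial families of gapped systems are understood to enclose gapless "diabolical" points, and many examples are known (Hsin *et al.* 2020; Jones *et al.* 2025; Manjunath & Else 2026). Finally, there are quantitative bounds. Onishi & Fu (2024) used sum rules to bound the gap of a Chern insulator. The isoholonomic inequality bounds the Fubini–Study length of a loop with a given phase (Montgomery 1990; Hörnedal & Sönnerborn 2023), but that length grows with the volume, so the inequality loses its content in the thermodynamic limit. We know of no model-independent bound on how fast the gap must close at an encircled critical point.

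Here we prove such a bound. We consider loops on which every local coupling travels a distance at most $\ell$. If the gap on the loop is $\Delta$, and $\ell$ is smaller than $\Delta^{(d+3)/2}$ by an arbitrarily small power of $\Delta$, then all three of the above tests give a trivial answer. Nothing is assumed about the interior of the loop. In particular, we do not need stability of the gap, which is available for special classes of models (Bravyi *et al.* 2010).

The proof has two steps. The first improves quasi-adiabatic continuation (Hastings & Wen 2005; Bachmann *et al.* 2012). The usual estimate for its generator is $\ell\Delta^{-(d+1)}$ per region of linear size $1/\Delta$, and we construct an exact generator with $d+1$ replaced by $(d+3)/2+o(1)$. The second step shows that a weak local evolution which returns the ground state to itself is a product of evolutions that never leave it.

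We borrow the local approximation of ground state projectors from Hastings (2007) and Hamza *et al.* (2009), and the use of high-order expansions from the theory of prethermalization (Abanin *et al.* 2017; Yin & Lucas 2023). The expansions of that theory are only asymptotic, whereas the iteration used here converges.

## 2. Geometric phases of gapped spin systems

Consider the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, and let $\Lambda(x,r)$ be the ball of radius $r$ about $x$ in the maximum distance. Each site carries a Hilbert space of arbitrary finite dimension. Dimension one is allowed, so open boundaries are included. A loop is a family
$$
H(s)=\sum_x h_x(s),\qquad 0\le s\le1,\qquad h_x(1)=h_x(0),
$$
where $h_x(s)$ is Hermitian, continuously differentiable and supported in $\Lambda(x,a)$, with
$$
\|h_x(s)\|\le1,\qquad \|\dot h_x(s)\|\le \ell . \tag{2.1}
$$
For a loop traversed at constant speed, $\ell$ is its length in the space of local couplings.

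Let $P(s)$ project onto the $q$ lowest levels. We assume that these are separated from the rest of the spectrum by at least $\Delta$, where $0<\Delta\le1$. We write
$$
\omega(B)=q^{-1}\operatorname{tr}(PB),\qquad \|B\|_\omega=\omega(B^\dagger B)^{1/2}.
$$
For a unique ground state, $q=1$, nothing more is required.

The case $q>1$ describes the multiplet of a symmetry-broken or topologically ordered phase. Fix a group, possibly trivial, of products of single-site unitaries that commute with every $h_x(s)$. An operator commuting with this group is called *invariant*. When $q>1$ we assume that $L\ge\Delta^{-2}$ and that, for every $s$,
$$
\|PBP-\omega(B)P\|\le\eta\|B\|,\qquad \eta=e^{-\sqrt{\Delta L}}, \tag{2.2}
$$
for all invariant $B$ supported in a ball of radius $L/4$. This is the usual local indistinguishability of the multiplet. An error that is exponentially small in $L$ satisfies it for large $L$.

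Parallel transport is the solution of $\dot W=[\dot P,P]W$ with $W(0)=1$. The holonomy $\Gamma$ is the restriction of $W(1)$ to the range of $P(0)$. For $q=1$ it is the Berry phase factor.

A *sphere* is a family of loops labelled by $u\in[0,1]$, with $h_x$ and $\dot h_x$ jointly continuous, whose first and last members are constant loops. For $q=1$ its Chern number is the winding number of $\Gamma(u)$.

## 3. The XY model and its interacting relatives

As a concrete example, take the ring
$$
H=-\sum_l\Big(\frac{1+\gamma}2\sigma^x_l\sigma^x_{l+1}+\frac{1-\gamma}2\sigma^y_l\sigma^y_{l+1}+\frac J2\sigma^z_l\sigma^z_{l+1}+\frac\lambda2\sigma^z_l\Big).
$$
Let $\hat N$ count the down spins, and take the symmetry to be the parity $e^{i\pi\hat N}$. The loop of Pachos & Carollo (2006) is
$$
H(s)=e^{-i\pi s\hat N}He^{i\pi s\hat N},
$$
with $J=0$. Only the anisotropy is affected by the rotation, so $\ell=O(|\gamma|)$. The transport equation is solved by $W(s)P=e^{-i\pi s\hat N}e^{i\pi sP\hat NP}P$. Together with (2.2), this gives
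$$
\big\|\Gamma-e^{i\pi\omega(\hat N)}e^{-i\pi\hat N}P\big\|\le\pi L^d\eta . \tag{3.1}
$$
Thus two members of the multiplet with opposite parity acquire a relative phase $\pi$. The calculation holds in any dimension and for any parity-conserving interaction.

For the XY chain with $|\lambda|<1$ and small $\gamma\ne0$, the two lowest levels form such a doublet. They are the vacua of the periodic and antiperiodic Jordan–Wigner fermions. Pachos & Carollo evaluated the relative phase for a Bogoliubov quasi-particle instead, for which the value $\pi$ is approached as $\gamma\to0$.

At $J=0$ the gap above the doublet is proportional to $|\gamma|$. For $\lambda=0$ and $|J|<1$, however, the Bethe ansatz gives
$$
\Delta\sim|\gamma|^{\pi/2\mu},\qquad \cos\mu=-J \tag{3.2}
$$
(Johnson *et al.* 1973; Luther 1976). The same topological phase therefore accompanies every exponent $z\nu>1/2$, and a general relation can only be an inequality. Equation (3.2) is not used in our proofs.

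## 4. Geometric phases and critical exponents

Our main result is the following.

**Theorem 1.** *For every $\alpha>0$ there is $\Delta_0>0$, depending only on $\alpha$, $d$ and $a$, with the following property. Suppose that a loop as in §2 has $\Delta\le\Delta_0$ and*
$$
\ell\le\Delta^{(d+3)/2+\alpha}. \tag{4.1}
$$

(a) *If $q>1$, then $\|\Gamma-e^{i\theta}\|\le1/L$ for some real $\theta$. Thus all relative and non-Abelian phases vanish in the thermodynamic limit.*

(b) *If $q=1$ and all $h_x(s)$ are real in a fixed product basis, then $\Gamma=1$.*

(c) *If $q=1$, every sphere made of such loops has Chern number zero.*

We say that a loop or sphere *carries a topological phase* if it violates one of these conclusions. The loop of §3 is an example, by (3.1). Note that $\Delta_0$ does not depend on $L$, on $q$ or on the local dimensions.

**Corollary.** *Let the local terms depend on a few real parameters, with derivatives bounded uniformly in $L$. Suppose that, for every small $r$ and for arbitrarily large $L$, the circle or sphere of radius $r$ about a given point carries a topological phase and satisfies the assumptions of §2 with $\Delta=c\,r^{z\nu}$, where $c,z\nu>0$. Then*
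$$
z\nu\ge\frac2{d+3}. \tag{4.2}
$$

Indeed, the loops have $\ell\le Cr$, and (4.1) must fail. Letting $r\to0$ gives $z\nu\,[(d+3)/2+\alpha]\ge1$ for every $\alpha>0$. In particular, the gap cannot stay open as the loop shrinks, as it may on either side of a first-order transition.

For $d=1$, the bound is the value $1/2$ approached by (3.2) as $J\to1$. At a conformal critical point, a perturbation of scaling dimension $x_0$ has $z=1$ and $1/\nu=d+1-x_0$. Then (4.2) reads $x_0\ge(d-1)/2$, which is the unitarity bound for scalar operators (see Minwalla 1998).

The power in (4.1) cannot be lowered.

**Theorem 2.** *In every dimension $d\ge1$, and for arbitrarily small $\Delta$, there are real nearest-neighbour loops with $q=1$, gap at least $\Delta$, holonomy $\Gamma=-1$ and*
$$
\ell\le C\big[\Delta\log^3(1/\Delta)\big]^{(d+3)/2}.
$$
*They exist for all sufficiently large $L$, with local dimension $O(\log^6(1/\Delta))$.*

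These theorems are proved in §5 and §6, respectively.

## 5. The general case

It suffices to take $\alpha\le1/2$, and we assume throughout that $\Delta$ is small. The constants $C,c>0$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $a$.

Put $E=\omega(H)$. For $q>1$, (2.2) gives $\|(H-E)P\|\le L^d\eta\le\Delta/4$, so the multiplet has width at most $\Delta/2$. For $q=1$ we may set $\eta=0$.

### (a) Filters and locality

Fix a real even function $\chi$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$ and has Fourier transform $O(e^{-c\sqrt{|t|}})$. A standard Gevrey cut-off has these properties. Define $f$ and $f_1$ by
$$
\int f(t)e^{ity}dt=\chi(y/\Delta),\qquad f_1(t)=-i\,\mathrm{sgn}(t)\int_{|t|}^\infty f(t')\,dt' .
$$
Both $|f|/\Delta$ and $|f_1|$ are at most $Ce^{-c\sqrt{\Delta|t|}}$. With $\tau_t(B)=e^{itH}Be^{-itH}$, the filters of quasi-adiabatic continuation are
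$$
\mathcal F(B)=\int f(t)\tau_t(B)\,dt,\qquad \mathcal I(B)=\int f_1(t)\tau_t(B)\,dt .
$$
They multiply a matrix element with energy difference $y$ by $\chi(y/\Delta)$ and by $[1-\chi(y/\Delta)]/y$, respectively. It follows that
$$
B=\mathcal F(B)+\mathcal I([H,B]),\qquad [\mathcal F(B),P]=0,\qquad \dot PP=-\mathcal I(\dot H)P . \tag{5.1}
$$
Moreover, $\mathcal F(B)P=PBP$ and $P\mathcal I(B)P=0$, and $\mathcal I(B)$ commutes with $P$ whenever $B$ does.

We use two forms of the Lieb–Robinson bound (Lieb & Robinson 1972; Nachtergaele *et al.* 2019). Let $B$ and $B'$ have norm one and disjoint supports $S$ and $S'$. First,
$$
\|[\tau_t(B),B']\|\le C|S|\,e^{C|t|-\operatorname{dist}(S,S')}. \tag{5.2}
$$
Second, put $F(m)=e^{-\sqrt m/4}(1+m)^{-d-1}$. If $U$ is generated in unit time by an interaction with $\sum_{Z\ni x,y}\|\Phi_Z(s)\|\le CF(|x-y|)$, then
$$
\|[UBU^\dagger,B']\|\le C\sum_{x\in S,\,y\in S'}F(|x-y|). \tag{5.3}
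$$
Neither bound depends on the local dimensions. Let $\mathbb E_{x,r}$ be the normalized partial trace over the complement of $\Lambda(x,r)$. Then $\|B-\mathbb E_{x,r}B\|$ is at most the supremum of $\|[B,B']\|$ over unitaries $B'$ on that complement.

To measure strength at a length scale $\rho\ge1/\Delta$, define
$$
\|B\|_{x,\rho}=\|B\|+\sup_{r\ge0}e^{\sqrt{r/\rho}}\|B-\mathbb E_{x,r}B\|,
$$
$$
|K|_\rho=\inf_{K=\sum_xK_x}\ \max_y\sum_{x\in\Lambda(y,\rho)}\|K_x\|_{x,\rho}.
$$
In particular, $\|K\|\le L^d|K|_\rho$. We call $U$ a *$(\rho,\epsilon)$-flow* if $U=U(1)$, where $\dot U=KU$, $U(0)=1$, and $K(s)$ is continuous, invariant and anti-Hermitian with $|K(s)|_\rho\le\epsilon$.

We shall also partition $\Lambda$ into *boxes* with sides between $\rho/2$ and $2\rho$, taking a single box if $L<\rho$.

**Lemma 1.** *For $k\ge1$ we have $|K|_{k\rho}\le Ck^d|K|_\rho$, and $|H|_\rho\le C\rho^d$. There is a constant $\kappa=\kappa(d,a)$ such that, for every $(\rho,1)$-flow $U$,*
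$$
|[K,K']|_{\kappa\rho}\le C|K|_\rho|K'|_\rho,\qquad |UK'U^\dagger|_{\kappa\rho}\le C|K'|_\rho,\qquad |\mathcal I(K')|_{\kappa\rho}\le C\Delta^{-1}|K'|_\rho .
$$

*Proof.* The first two statements follow by covering and counting. For the others, let $\mathcal M$ be one of the maps $[K,\cdot\,]/|K|_\rho$, $U\cdot U^\dagger$ and $\Delta\mathcal I$. If $B$ has norm one and is supported in $\Lambda(x,m\rho)$, with $m\ge1$, then
$$
\|\mathcal M(B)\|\le Cm^d,\qquad \|(1-\mathbb E_{x,r})\mathcal M(B)\|\le Cm^de^{-c\sqrt{r/\rho}}\quad(r\ge2m\rho). \tag{5.4}
$$

For the commutator, truncate $K_y$ at radius $r/4$ when $|y-x|\le3r/4$, and at radius $|y-x|/3$ otherwise. The first kind of term gives a commutator supported in $\Lambda(x,r)$, the second commutes with $B$, and the truncation errors sum to the stated bound.

For $U$, expand each term of its generator in the shells $\mathbb E_{y,(j+1)\rho}-\mathbb E_{y,j\rho}$. Regarding each box as one site, we obtain an interaction to which (5.3) applies.

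For $\mathcal I$, use (5.2) when $|t|\le cr$ and the decay of $f_1$ otherwise.

Finally, expand $K'_x$ in shells. The $m$th has norm at most $Ce^{-\sqrt m}\|K'_x\|_{x,\rho}$. Summing (5.4) over $m$ gives $\|\mathcal M(K'_x)\|_{x,\kappa\rho}\le C\|K'_x\|_{x,\rho}$ for large enough $\kappa$. ∎

### (b) A weak generator of parallel transport

At $\rho=1/\Delta$, Lemma 1 bounds the usual generator $-\mathcal I(\dot H)$ by $C\ell\Delta^{-(d+1)}$. Much of this strength acts only among excited states, and the next lemma removes it. We write $\delta(r)$ for any quantity bounded by $Cr^Ce^{-c\sqrt{\Delta r}}$.

**Lemma 2.** *Let $1/\Delta\le r\le L/2$, and let $A$ be invariant, anti-Hermitian and supported in $\Lambda(x,r/4)$. There is an invariant anti-Hermitian $A^\sharp$, supported in $\Lambda(x,r)$, such that*
$$
\|A^\sharp\|\le2\|A\|_\omega,\qquad \|(A^\sharp-A)P\|\le\delta(r)\|A\| .
$$

*Proof.* Take $\|A\|=1$, and write $\approx$ for equality up to $\delta(r)$ in norm. Note that $L^d\eta\le C\Delta^{-d}e^{-\sqrt{\Delta L}/2}$ is of the form $\delta(r)$.

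We first construct a local substitute for $P$. Let
$$
H_1=\sum_{y\in\Lambda(x,r/2)}\big[\mathcal F(h_y)-\omega(h_y)\big],\qquad H_2=H-E-H_1 .
$$
Since $\mathcal F(H)=H$, the operator $H_2$ is the same sum over the remaining sites. By (2.2), $H_1P\approx0$ and $H_2P\approx0$. By (5.2) and the decay of $f$, we have $H_1\approx\tilde H_1:=\mathbb E_{x,r}H_1$.

Let $B$ have bounded norm and support in $\Lambda(x,r/4)$. For $|t|\le cr$ and $|y-x|>r/2$, the same estimates give
$$
\|[\mathcal F(h_y),\tau_t(B)]\|\le Ce^{-c\sqrt{\Delta|y-x|}} .
$$
Summing over $y$ shows that $[H_2,\tau_t(B)]\approx0$. Hence
$$
(H-E-\tilde H_1)\,e^{it(H-E)}BP\approx H_2\,\tau_t(B)\,P\,e^{it(H-E)}\approx0 .
$$
Duhamel's formula now yields $e^{it\tilde H_1}BP\approx e^{it(H-E)}BP$ for $|t|\le cr$. Integrate against $f$, whose tail contributes $\delta(r)$. As $\chi((H-E)/\Delta)=P$, the operator $\Pi=\chi(\tilde H_1/\Delta)$ satisfies
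$$
\Pi BP\approx PBP . \tag{5.5}
$$
It is Hermitian, invariant, bounded by $C$ and supported in $\Lambda(x,r)$.

Now put $A'=A-\omega(A)$, $\mu=\|A'\|_\omega$ and $S=A'\Pi+\Pi A'$. By (2.2), $PA'P\approx0$ and $PA'^2P\approx-\mu^2P$. Applying (5.5) to $B=1$, $A'$ and $A'^2$ gives
$$
SP\approx A'P,\qquad S^2P\approx-\mu^2P .
$$
The operator $S$ is anti-Hermitian. Define $S'$ by replacing each of its eigenvalues $iy$ with $i\max\{-\mu,\min\{y,\mu\}\}$. Since $(|y|-\mu)^2\le|y^2-\mu^2|$,
$$
\|(S'-S)P\|^2\le\big\|P\,|S^2+\mu^2|\,P\big\|\le\|(S^2+\mu^2)P\|=\delta(r).
$$
Thus $A^\sharp=S'+\omega(A)$ has the required action on $P$. Its norm is at most $\mu+|\omega(A)|\le2\|A\|_\omega$. ∎

**Proposition 1.** *Let $\rho=\Delta^{-1-\alpha/d}$. If $\Delta$ is small enough in terms of $\alpha$, $d$ and $a$, there is a continuous, invariant, anti-Hermitian $K(s)$ with*
$$
KP=\dot PP,\qquad |K|_\rho\le C\ell\,\Delta^{-(d+3)/2-\alpha/2}.
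$$

*Proof.* At fixed $s$ the construction is homogeneous in $\dot H$, so we set $\ell=1$. For each box $b$, choose a site $x\in b$ and put
$$
V=\sum_{y\in b}\dot h_y,\qquad A=-\mathcal I(V).
$$
Label the eigenstates of $H$ by increasing energy. The $f$-sum rule reads
$$
\frac1q\sum_{n\le q<m}(E_m-E_n)|V_{mn}|^2=\frac12\,\omega\big([V,[H,V]]\big)\le C\rho^d .
$$
Here the terms with $m,n\le q$ cancel in pairs. The inequality holds because only $C\rho^d$ triples of local terms contribute to the double commutator. Therefore
$$
\|A\|_\omega^2=\frac1q\sum_{n\le q<m}\frac{|V_{mn}|^2}{(E_m-E_n)^2}\le C\rho^d\Delta^{-3}. \tag{5.6}
$$

We remove the error in Lemma 2 by applying it at increasing radii $r_j=20\cdot4^j\rho$. Let $j_*$ be the first $j\ge0$ with $r_j\ge L/2$. Starting from $A_0=A$, define for $j<j_*$
$$
T_j=(\mathbb E_{x,r_j/4}A_j)^\sharp,\qquad A_{j+1}=A_j-T_j ,
$$
where the lemma is used at radius $r_j$. At the last step take
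$$
T_{j_*}=A_{j_*}P+PA_{j_*}-PA_{j_*}P .
$$
Each $T_j$ is supported in $\Lambda(x,r_j)$, and $\sum_jT_jP=AP$ exactly.

Since $T_0,\dots,T_{j-1}$ are supported in $\Lambda(x,r_j/4)$, (5.2) gives
$$
\|(1-\mathbb E_{x,r_j/4})A_j\|=\|(1-\mathbb E_{x,r_j/4})A\|=\delta(r_j).
$$
Also $\|A_j\|\le3^j\|A\|\le Cr_j^C$. Lemma 2 therefore gives $\|A_{j+1}P\|=\delta(r_j)$, with constants independent of $j$. It follows that $\|T_j\|=\delta(r_j)$ for $j\ge1$.

For the first term, $\|T_0\|\le3\|A\|_\omega+\delta(r_0)$. This also holds if $j_*=0$, because then $L\le40\rho<\Delta^{-2}$, so that $q=1$ and $\|AP\|=\|A\|_\omega$. Consequently,
$$
\Big\|\sum_jT_j\Big\|_{x,\rho}\le C\|A\|_\omega+\sum_je^{\sqrt{r_j/\rho}}\,\delta(r_j).
$$
The last sum tends to zero with $\Delta$, because $\sqrt{\Delta r_j}=\Delta^{-\alpha/2d}\sqrt{r_j/\rho}$.

Let $K$ be the sum of all the $T_j$ over all boxes. Then $KP=\dot PP$ by (5.1). A ball of radius $\rho$ meets at most $C$ boxes, so (5.6) gives $|K|_\rho\le C\rho^{d/2}\Delta^{-3/2}$. ∎

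The proposition applies equally to open paths. If $U(s)$ is generated by $K(s)$, then $U(s)P(0)$ and $W(s)P(0)$ solve the same differential equation. For a loop, $U=U(1)$ therefore commutes with $P(0)$ and restricts to $\Gamma$ on its range.

### (c) Weak flows that preserve the ground state

From now on $H$, $P$, $\omega$ and the filters refer to $s=0$. A weak flow has an approximate local logarithm $G$. If the flow preserves $P$, then $e^{tG}$ nearly preserves $P$ at integer times. Local operators evolve slowly under $G$, so interpolation extends this to all times. We work to high order so that powers of $1/\Delta$ in the errors do no harm.

**Proposition 2.** *For every integer $p\ge1$ there are positive constants $\kappa_p$, $C_p$ and $\bar\epsilon_p$, depending only on $p$, $d$ and $a$, with the following property. Let $U$ be a $(\rho,\epsilon)$-flow commuting with $P$, where $\epsilon\le\bar\epsilon_p$ and $\rho^{d+1}\epsilon^p\le1$. Then*
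$$
U=e^XU',
$$
*where $X$ is invariant and anti-Hermitian, $[X,P]=0$, $|X|_{\kappa_p\rho}\le C_p\epsilon$, and $U'$ is a $(\kappa_p\rho,\,C_p\rho^{d+1}\epsilon^{p+1})$-flow.*

*Proof.* We apply Lemma 1 a number of times that depends only on $p$. Accordingly, $|\cdot|$ denotes the norm at a $p$-dependent multiple of $\rho$, and constants may depend on $p$. For small $\bar\epsilon_p$, every flow used for conjugation has strength at most one.

Let $K(s)$ generate $U$. For $0\le\zeta\le1$, let $U_\zeta(s,s')$ be the propagator of $\zeta K$, and put $U_\zeta=U_\zeta(1,0)$. Let $G(\zeta)$ be the Taylor polynomial of degree $p$ of $\log U_\zeta$ at $\zeta=0$. By the theorem of Magnus (1954), its $j$th coefficient is a time integral of a fixed linear combination of nested commutators of $j$ factors $K$. Hence $|G(\zeta)|\le C\epsilon$ and $|\partial_\zeta^jG(\zeta)|\le C\epsilon^j$ for $j\ge1$.

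The unitary $D(\zeta)=e^{-G(\zeta)}U_\zeta$ has the generator
$$
Y(\zeta)=(\partial_\zeta D)D^\dagger=-\int_0^1e^{-tG}(\partial_\zeta G)e^{tG}dt+\int_0^1e^{-G}U_\zeta(1,s)K(s)U_\zeta(1,s)^\dagger e^{G}ds .
$$
A derivative in $\zeta$ can act in two ways. It may raise the order of a derivative of $G$. Alternatively, it acts on a conjugation and inserts a commutator with an integral of conjugates of $\partial_\zeta G$ or $K$. Either way it brings a factor $\epsilon$, so $|\partial_\zeta^pY|\le C\epsilon^{p+1}$.

By construction, $D(\zeta)=1+O(\zeta^{p+1})$ as a matrix. Thus $Y$ and its first $p-1$ derivatives vanish at zero, and Taylor's formula gives
$$
|Y(\zeta)|\le C\epsilon^{p+1}. \tag{5.7}
$$
Writing $G=G(1)$, we have $U=e^GD(1)$.

Choose real weights $w_0,\dots,w_p$ such that $g'(0)=\sum_mw_mg(m)$ for every polynomial $g$ of degree at most $p$. Apply this identity to the Taylor expansion of $e^{tG}He^{-tG}$. The remainder contains $p+1$ commutators with $G$, so
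$$
\Big|[G,H]-\sum_mw_me^{mG}He^{-mG}\Big|\le C\rho^d\epsilon^{p+1}.
$$
Next replace $e^G$ by $e^GD(\zeta)$, and integrate the derivative in $\zeta$ from $0$ to $1$. Every resulting term contains a commutator with a conjugate of $Y$. By (5.7),
$$
[G,H]=Z+Q,\qquad Z=\sum_mw_mU^mHU^{-m},\qquad |Q|\le C\rho^d\epsilon^{p+1}.
$$

The operator $Z$ commutes exactly with $P$, because $H$ and $U$ do. Using (5.1), define
$$
X=\mathcal F(G)-\mathcal I(Z)=G+\mathcal I(Q).
$$
The first expression shows that $[X,P]=0$. The second, with $1/\Delta\le\rho$, gives $|X-G|\le C\rho^{d+1}\epsilon^{p+1}$, and hence $|X|\le C\epsilon$.

Finally, the path $e^{-\zeta X}e^{\zeta G}D(\zeta)$ joins $1$ to $U'=e^{-X}U$. Its generator is a conjugate of $G-X$ plus a conjugate of $Y(\zeta)$, and so has the stated strength. ∎

### (d) Proof of Theorem 1

By Proposition 1 and (4.1), $\Gamma$ is the restriction of a $(\rho_0,\epsilon_0)$-flow $U$ commuting with $P$, where
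$$
\rho_0=\Delta^{-1-\alpha/d}\le\Delta^{-3/2},\qquad \epsilon_0=\Delta^{\alpha/3}.
$$
Fix $p$ with $(p-1)\alpha/3\ge2d+3$. Constants may now depend on $\alpha$, and we may assume $\kappa_p\ge2$. Set $\rho_j=\kappa_p^j\rho_0$ and $\epsilon_j=\epsilon_0^{2^j}$. For small $\Delta$,
$$
C_p\,\rho_j^{d+1}\epsilon_j^{p-1}\le1\qquad\text{for all }j .
$$
Indeed, the left side is at most $C_p\Delta$ for $j=0$, and it is multiplied by $\kappa_p^{d+1}\epsilon_j^{p-1}\le1$ at each step.

Proposition 2 can therefore be iterated. It gives
$$
U=e^{X_0}e^{X_1}\cdots e^{X_{j-1}}U_j,\qquad [X_j,P]=0,\qquad |X_j|_{\rho_{j+1}}\le C_p\epsilon_j,
$$
where $U_j$ is a $(\rho_j,\epsilon_j)$-flow commuting with $P$. Since $\|U_j-1\|\le L^d\epsilon_j\to0$, the holonomy is the convergent product of the restrictions of the $e^{X_j}$. Define the real number $\theta$ by
$$
i\theta=\sum_j\omega(X_j). \tag{5.8}
$$
For $q=1$ we have $\Gamma=e^{i\theta}$ exactly.

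*Part (a).* Averaging over the closure of the symmetry group makes the terms in a decomposition of $X_j$ invariant, without increasing their norms. Truncate each term at radius $L/4$ and apply (2.2). This gives
$$
\|\Gamma-e^{i\theta}\|\le\sum_j\big\|(X_j-\omega(X_j))P\big\|\le CL^d\sum_j\epsilon_j\Big(\eta+e^{-\sqrt{L/4\rho_{j+1}}}\Big).
$$
As $L\ge\Delta^{-2}$, we have $\rho_0\le L^{3/4}$ and $\eta\le e^{-L^{1/4}}$. When $\kappa_p^{j+1}\le L^{1/8}$, the bracket is at most $2e^{-L^{1/16}/2}$. For the remaining $j$ we have $2^j\ge cL^c$, so their $\epsilon_j$ sum to at most $Ce^{-cL^c}$. The total is bounded by $CL^de^{-cL^c}$, which is less than $1/L$ if $\Delta_0$ is small.

*Part (b).* The filters, the partial traces and the Magnus expansion all preserve reality. So does the cut-off of Lemma 2, since $S'$ is $S$ times a real function of $S^2$. Thus every $X_j$ is real and antisymmetric. As $P$ is real and symmetric, $\omega(X_j)=0$, and $\Gamma=1$.

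*Part (c).* Use the same boxes and scales for all loops of the sphere. Every operation in the construction is continuous, and (5.8) converges uniformly. Hence $\theta(u)$ is a continuous real function with $\Gamma(u)=e^{i\theta(u)}$. For a constant loop, $K=0$ and every $X_j$ vanishes, so $\theta(0)=\theta(1)=0$. The winding number is therefore zero. ∎

## 6. An optimal implementation with coupled oscillators

We now prove Theorem 2. A very weak force acts on a soft harmonic network of linear size $n$. The network concentrates its response at one site, where it steers a spin-1/2 around a conical intersection.

Take the sites $(x_1,y)\in\{0,\dots,n\}\times\{0,\dots,n-1\}^{d-1}$, and let all other sites of $\Lambda$ be trivial. For each $y$, choose a path $\mathcal P_y$ that goes from the origin to $(0,y)$ by a shortest nearest-neighbour route and then runs through $(1,y),\dots,(n,y)$. Each path has at most $dn+1$ sites.

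Let $u_x>0$ be defined by taking $u_x^2$ to be the fraction of paths containing $x$. Thus $u_0=1$, and $u_x^2=n^{1-d}$ whenever $x_1\ge1$. For a real vector $\xi$, put $v_x=\xi_x/u_x$ and define a symmetric nearest-neighbour matrix $M$ by
$$
\xi\cdot M\xi=n^{1-d}\sum_y\mathcal E_y,\qquad
\mathcal E_y=\sum_{\langle xx'\rangle\subset\mathcal P_y}(v_x-v_{x'})^2+\frac1{n^2}\sum_{x\in\mathcal P_y,\ x_1\ge1}v_x^2 .
$$
The average over $y$ of $\sum_{x\in\mathcal P_y}v_x^2$ equals $|\xi|^2$, so $0\le M\le5$. The vector $u$ corresponds to $v=1$, which gives
$$
\xi\cdot Mu=n^{-(d+3)/2}\sum_{x:\,x_1\ge1}\xi_x . \tag{6.1}
$$

Some site of $\mathcal P_y$ has $v^2\le n\mathcal E_y$. The Cauchy–Schwarz inequality along the path then gives $v_x^2\le Cn\mathcal E_y$ for every $x\in\mathcal P_y$. For $1/n\le t\le1$, the same argument on a segment of $\lceil1/t\rceil$ sites gives
$$
v_x^2\le \frac Ct\Big(\mathcal E_y+t^2\sum_{x'\in\mathcal P_y}v_{x'}^2\Big).
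$$
Averaging these inequalities over $y$, we obtain
$$
M\ge\Omega^2\ \text{ with }\ \Omega=c/n,\qquad (M^{-1})_{xx}\le Cn,\qquad \big((M+t^2)^{-1}\big)_{xx}\le C/t . \tag{6.2}
$$
The formula $M^{-1/2}=\frac2\pi\int_0^\infty(M+t^2)^{-1}dt$ now shows that $(M^{-1/2})_{xx}\le C\log n$.

Place two oscillators on each site and a spin-1/2 at the origin. With $(e_1,e_2)=(\cos2\pi s,\sin2\pi s)$, a constant $\beta$ to be fixed, and $g=\Omega/2\beta$, set
$$
H(s)=\frac12\sum_{i=1,2}\Big[|p^i|^2+(\xi^i-\beta e_iu)\cdot M(\xi^i-\beta e_iu)\Big]+g\big(\xi^1_0\sigma^z+\xi^2_0\sigma^x\big).
$$
By (6.1), the only $s$-dependent terms are on-site forces of strength $\beta n^{-(d+3)/2}$. In the shifted coordinates $\tilde\xi^i=\xi^i-\beta e_iu$, and up to an additive constant,
$$
H(s)=H_{\rm osc}+\frac\Omega2\big(1+e_1\sigma^z+e_2\sigma^x\big)+g\big(\tilde\xi^1_0\sigma^z+\tilde\xi^2_0\sigma^x\big).
$$
Here $H_{\rm osc}$ has ground energy zero and gap at least $\Omega$.

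Let $\Psi(s)$ be the ground state of the first two terms, chosen real and continuous. It is a displaced Gaussian times a rotating spinor. Hence $\Psi(1)=-\Psi(0)$ and $\langle\Psi|H|\Psi\rangle=0$.

Completing the square for each family of oscillators gives
$$
\tfrac12H_{\rm osc}+g\big(\tilde\xi^1_0\sigma^z+\tilde\xi^2_0\sigma^x\big)\ge-2g^2(M^{-1})_{00}\ge-C\Omega/\beta^2 .
$$
For a large enough constant $\beta$, it follows that
$$
H(s)\ge\frac\Omega2\big(1-|\Psi\rangle\langle\Psi|\big)-\frac\Omega{16}. \tag{6.3}
$$

It remains to pass to finite spins. Let $\mathcal T$ project every oscillator onto the lowest $m=\lceil\log^3n\rceil$ levels of $p^2+\xi^2$. In the state $\Psi$, each oscillator has a Gaussian Husimi function with second moments $O(\log n)$. Its occupation number therefore obeys
$$
\langle\hat n^k\rangle\le\langle \hat a^k\hat a^{\dagger k}\rangle\le(C\log n)^kk!\,,
$$
and so $\|(1-\mathcal T)\Psi\|\le Ce^{-c\log^2n}$.

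The Hamiltonian is bounded relative to the total occupation number, with constants polynomial in $n$, and that number commutes with $\mathcal T$. Hence the normalized state $\mathcal T\Psi$ has energy at most $\Omega/16$ for large $n$.

Consider $\mathcal TH(s)\mathcal T$ on the range of $\mathcal T$. Its lowest eigenvalue is at most $\Omega/16$, and by (6.3) its second is at least $7\Omega/16$. The same inequality shows that its ground state $\psi(s)$ has $|\langle\Psi|\psi\rangle|^2\ge3/4$. Choose $\psi(s)$ real, with positive overlap. It is then continuous and satisfies $\psi(1)=-\psi(0)$, so $\Gamma=-1$.

Since $\mathcal T$ is a product of on-site projectors, the truncated Hamiltonian has real nearest-neighbour terms of norm at most $Cm$. Dividing by $Cm$ gives the normalization (2.1), with
$$
\Delta=\frac c{nm},\qquad \ell\le Cn^{-(d+3)/2}\le C(m\Delta)^{(d+3)/2}.
$$
The local dimension is at most $2m^2$. This proves Theorem 2. ∎

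Three families of oscillators, coupled to the three Pauli matrices, give in the same way a sphere with Chern number $\pm1$. The power is therefore optimal for part (c) of Theorem 1 as well.

## 7. Conclusions

We have shown that a topological geometric phase carries quantitative information about the criticality that it surrounds. For any finite-range interaction, the gap on a loop of length $\ell$ with such a phase is at most $\ell^{2/(d+3)-o(1)}$, uniformly in the volume. The relation $z\nu=1$ of the XY chain is thus replaced in general by $z\nu\ge2/(d+3)$. The bound also limits the gap available for adiabatic evolution when a small loop is used to locate a critical point.

The loops that attain the optimal power are not translation invariant, and their local dimension grows as a power of $\log(1/\Delta)$. We have not shown that equality in (4.2) is attained by a single translation-invariant model of fixed spin. It is also open whether the factor $\Delta^\alpha$ in (4.1) can be removed, and whether the same power governs the higher Berry invariants of families over spheres of larger dimension.
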